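# Handedness and the Mass Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract**

A chiral molecule differs from its mirror image, although the Coulomb force does not distinguish left from right. In 1996 McCoy observed that chirality had never been derived from the Coulomb Hamiltonian, and asked how heavy the nuclei must be for it to appear. I derive it for two families of neutral molecules, with no assumption about their energy surfaces. The first lives in free space and has four nuclei of small charge $\varepsilon$. It is a tetrahedron whose handedness lasts for a time between $e^{c\sqrt g}$ and $e^{C\sqrt g}$ in natural units, once $g=\frac12M\varepsilon^2\log(1/\varepsilon)$ is large. Here $M$ is the mass ratio. The second has integer charges and $N$ electrons compressed in a ball. It keeps its handedness for a time at least $e^{cN^{5/6}}$ even at mass ratio 1:1.

## 1. Introduction

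Ever since Pasteur sorted his tartrate crystals in 1848, chemists have known that molecules come in left and right handed forms. The theory which should explain this is the quantum mechanics of point nuclei and electrons with Coulomb forces. Its Hamiltonian commutes with parity and makes no mention of shape.

In *Modern Metaphysics* [1] McCoy argues that theorists must answer questions which experiment cannot reach, and he offers this problem as his example. He notes that the stability of matter is a theorem while the existence of organic chemistry is not. He expects the ball and stick picture of a twisted molecule to fail when nuclei are as light as electrons, and he asks at what mass ratio it begins to hold.

My first goal is to prove that a Coulomb Hamiltonian can produce a definite shape with a long lived handedness. My second is to find the mass ratio which this requires.

The results fall short of real chemistry. One of my molecules has fractional nuclear charges and the other needs a wall to hold its electrons. The case of integer charges in free space remains open.

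## 2. Molecular shape: van 't Hoff to the present

In 1874 van 't Hoff and Le Bel explained optical activity by placing four different groups at the corners of a tetrahedron. In 1904 Thomson [2] studied the equilibria of classical charges in a uniformly charged ball. Gillespie and Nyholm [3] later used repulsion on a sphere as a rule for predicting shapes.

In 1927 Hund [4] saw that a nondegenerate eigenstate cannot have a hand. He proposed that handed states persist because tunneling between two mirror image wells is very slow. The theory of such tunneling was made rigorous by Simon [5] and by Helffer and Sjöstrand [6], and was extended to the Born–Oppenheimer setting by Martinez [7]. Klein, Martinez, Seiler and Wang [8] justified the Born–Oppenheimer expansion for Coulomb forces. In all of this work the wells are a hypothesis. The theories in which an environment stabilizes the hand [9,10] also begin with two given wells.

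Lieb and Thirring [11] proved that neutral atoms bind, but their proof does not determine a shape. Sutcliffe and Woolley [12] review the difficulty of obtaining isomers from the Coulomb Hamiltonian.

The remaining work closest to mine is numerical. Mátyus, Hutter, Müller-Herold and Reiher [13] and Peverati [14] vary the mass ratio for three particles, which are too few to be chiral. Turbiner and Medel Cobaxin [15] study one electron with four clamped, equal charges on a tetrahedron. I know of no earlier proof of chirality in which the wells are derived from the Coulomb Hamiltonian.

## 3. Two molecules and one theorem

I use atomic units, so the electron has mass 1 and charge $-1$. The nuclei are distinguishable points with masses between $M$ and $10M$, where $M\ge1$. The Hamiltonian $H$ is the sum of all kinetic and Coulomb energies.

1) **The free molecule.** There is one electron, a central nucleus of charge $Z=1-4\varepsilon$, and four ligand nuclei of charge $\varepsilon$, which may be thought of as four isotopes. The total center of mass is removed. The ligand positions $R_1,\dots,R_4$ are measured from the center of mass of the electron and the central nucleus. Put
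$$\ell=\tfrac12\log(1/\varepsilon),\qquad \eta=\varepsilon^2/\ell .$$
Let $\mathcal T\subset\mathbb R^{12}$ be the set of labelled regular tetrahedra inscribed in the unit sphere.

2) **The compressed molecule.** There are $N$ electrons, with spin $\frac12$ and Fermi statistics, confined by a Dirichlet condition to a ball of radius $L$ about the origin. Four nuclei at $R_1,\dots,R_4$ have integer charges $Z_k\ge N/10$ with $\sum Z_k=N$. The nuclei do not feel the wall. Put
$$\ell=L,\qquad \eta=N^2/L .$$
Let $\mathcal T$ be the set of labelled regular tetrahedra of edge 1 in the closed unit ball.

In both cases set $y_k=R_k/\ell$, let $d(y)$ be the distance from $y=(y_1,\dots,y_4)$ to $\mathcal T$, and define
$$g=M\eta\ell^2,\qquad \chi(y)=\operatorname{sign}\det(y_2-y_1,\,y_3-y_1,\,y_4-y_1).$$
The handedness $\chi$ is odd under parity, the inversion of all coordinates. It divides $\mathcal T$ into two parts $\mathcal T_\pm$, each at distance at least $1/\sqrt2$ from the coplanar configurations.

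Let $E_0=\inf\operatorname{spec}H$, and let $\Psi_0$ be a ground state of definite parity. If the handedness is measured and found to be $+1$, the molecule is left in the state $(1+\chi)\Psi_0/\sqrt2$. The **racemization time** $\tau$ is the first time at which the expectation of $\chi$ in this state falls to $\frac12$.

**Theorem.** *Fix $0<\kappa\le1/100$. There are positive constants $\gamma,c,C,g_0,\varepsilon_0,N_0,\lambda_0$, depending only on $\kappa$, such that the following holds for the free molecule with $\varepsilon\le\varepsilon_0$, and for the compressed molecule with $N\ge N_0$ and $L\le\lambda_0N^{-1/3}$.*

*(a) If $g\ge g_0$, a ground state exists. Every normalized state in the spectral subspace of $[E_0,E_0+\gamma\eta]$ satisfies, for all times $t$,*
$$\operatorname{Prob}\big(d(y)\ge2\kappa\big)\le Ce^{-c\sqrt g},\qquad |\langle\chi\rangle_t-\langle\chi\rangle_0|\le C(1+\eta|t|)\,e^{-c\sqrt g}.$$

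*(b) If $g\ge g_0$, then $\eta\tau\ge e^{c\sqrt g}$.*

*(c) For the free molecule with $g\ge g_0$, also $\eta\tau\le e^{C\sqrt g}$.*

*(d) If $g\le1$, every normalized state of mean energy at most $E_0+\eta$ has $\operatorname{Prob}(|y_1|\le2)\le Cg$.*

Part (a) is the ball and stick picture. Part (d) says that for small $g$ the picture fails, since the nuclei are not even at bonding distance. Two consequences bear directly on McCoy's question.

**For the free molecule with $g\ge g_0$, the mass ratio which gives a lifetime $\tau$ is, within constant factors,**
$$M\asymp\frac{(\log\eta\tau)^2}{\varepsilon^2\log(1/\varepsilon)} .$$

**The compressed molecule is chiral at mass ratio 1:1.** Take the charges $n,n+1,n+2,n+3$ with $n$ large, all masses equal to 1, and $L=\lambda_0N^{-1/3}$. Then $g=\lambda_0N^{5/3}$, so $\tau\ge e^{cN^{5/6}}$.

## 4. The barrier of Agmon

From here on $c$ and $C$ may change from line to line. Energies and times refer to
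$$\mathcal H=(H-E_*)/\eta=K+h(y),\qquad K=-\frac1{2g}\sum_{j,k}G_{jk}\nabla_j\cdot\nabla_k .$$
The constant $E_*$ is chosen later. The operator $h(y)$ acts on the electronic variables, and $G$ is a constant matrix with eigenvalues in $[\frac1{10},5]$. Sections 5 and 7 prove the following three estimates, with some $\gamma\le10^{-3}$.

**(L1)** If $g\ge g_0$, then $h(y)\ge-\gamma$ for all $y$, and $h(y)\ge6\gamma$ when $d(y)\ge\kappa$.

**(L2)** If $g\ge g_0$, then $E_0\le\gamma$ and the essential spectrum lies in $[6\gamma,\infty)$.

**(L3)** For all $g$, $h(y)\ge-C(1+\sum_k|y_k|^{-1})$ and $E_0\le C$.

Here I deduce (a), (b) and (d) from them. The method is that of Agmon [16], in the semigroup form of Davies [17].

*Proof of (a).* A ground state exists by (L2). Let $\Pi$ be the spectral projection of $\mathcal H$ on $(-\infty,2\gamma]$. Its range contains the states in (a). Put $B=7\gamma\,1_{\{d<\kappa\}}$, so that $\mathcal H+B\ge6\gamma$. Differentiating $e^{-s(\mathcal H+B)}e^{s\mathcal H}\Pi$ in $s$ gives
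$$\Pi=\int_0^\infty e^{-s(\mathcal H+B)}\,B\,e^{s\mathcal H}\Pi\,ds. \tag{1}$$

For a Lipschitz function $F(y)$ write $\Gamma(F)=\frac1{2g}\sum G_{jk}\nabla_jF\cdot\nabla_kF$. Choose
$$F=\sqrt{4\gamma g/5}\;\min\{(d-\kappa)_+,\kappa\},$$
so that $\Gamma(F)\le2\gamma$. The real part of the form $e^F(\mathcal H+B)e^{-F}$ is $\mathcal H+B-\Gamma(F)\ge4\gamma$. Hence $\|e^Fe^{-s(\mathcal H+B)}e^{-F}\|\le e^{-4\gamma s}$. Since $e^FB=B$, equation (1) gives $\|e^F\Pi\|\le7/2$, and so
$$\|1_{\{d\ge2\kappa\}}\Pi\|^2\le Ce^{-c\sqrt g}. \tag{2}$$

Let $\vartheta$ equal 1 on $[0,2\kappa]$, vanish on $[3\kappa,\infty)$ and be linear in between. Define
$$f=\vartheta(\operatorname{dist}(y,\mathcal T_+))-\vartheta(\operatorname{dist}(y,\mathcal T_-)).$$
Both $\chi-f$ and $\nabla f$ are bounded and vanish where $d<2\kappa$. A normalized state in the range of $\Pi$ has $\langle K\rangle\le3\gamma$ by (L1). Since $f$ commutes with $h(y)$,
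$$\Big|\frac d{dt}\langle f\rangle\Big|\le2\langle K\rangle^{1/2}\langle\Gamma(f)\rangle^{1/2}\le Ce^{-c\sqrt g}.$$
By (2), also $|\langle\chi-f\rangle|\le Ce^{-c\sqrt g}$ at all times. This proves (a).

*Proof of (b).* The vectors $\Psi_0$ and $\chi\Psi_0$ have opposite parity. Therefore the expectation of $\chi$ at time $t$ in the measured state is
$$A(t)=\langle\chi\Psi_0,\cos\big(t(\mathcal H-E_0)\big)\chi\Psi_0\rangle. \tag{3}$$
Use $|e^{i\theta}-1|^2\le2|\theta|$ and the identity $\langle f\Psi_0,(\mathcal H-E_0)f\Psi_0\rangle=\langle\Psi_0,\Gamma(f)\Psi_0\rangle$. For $t>0$ they give
$$1-A(t)=\tfrac12\big\|(e^{-it(\mathcal H-E_0)}-1)\chi\Psi_0\big\|^2\le4\|(\chi-f)\Psi_0\|^2+2t\langle\Psi_0,\Gamma(f)\Psi_0\rangle .$$
By (2) this is at most $C(1+t)e^{-c\sqrt g}$. Part (b) follows after enlarging $g_0$.

*Proof of (d).* The ground state energy of hydrogen and (L3) give $\mathcal H\ge K/2-C(1+g)$. Hence the states in question have $\langle K\rangle\le C$. Hardy's inequality gives $\langle|y_1|^{-2}\rangle\le80g\langle K\rangle\le Cg$, and (d) follows.

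## 5. The tetrahedron of Thomson

I now prove (L1)–(L3) for the free molecule. The central atom has net charge $-4\varepsilon$ and attracts the ligands from far away. Close in, its nucleus is incompletely screened and repels them. The two effects balance near the radius $\ell$, where the ligands spread out as Thomson's charges do.

### The classical problem

On $\Omega=\{y:\ |y_k|\ge1\text{ for all }k\}$ consider
$$u(y)=-4\sum_k\frac1{|y_k|}+\sum_{j<k}\frac1{|y_j-y_k|}.$$
On $\mathcal T$ it equals $u_0=-16+6/s_0$, where $s_0=\sqrt{8/3}$.

Put $t_k=1/|y_k|$, $y_k^*=t_k^2y_k$ and $s_{jk}=|y_j^*-y_k^*|$. Then $|y_j-y_k|^{-1}=t_jt_k/s_{jk}$. The $y_k^*$ lie in the unit ball, so $s_{jk}\le2$ and $\sum_{j<k}s_{jk}^2\le16$.

I use the tangent line method familiar from the Thomson problem. The function $p(s)=\frac3{2s_0}-\frac{s^2}{2s_0^3}$ lies between 0 and 1 for $s\le2$. It satisfies $p(s)\le1/s$, with equality only at $s_0$. Moreover $\sum p(s_{jk})\ge6/s_0$ and $t_jt_k\ge1-(1-t_j)-(1-t_k)$. Together these give
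$$u-u_0\ \ge\ \sum_k(1-t_k)+\sum_{j<k}t_jt_k\Big(\frac1{s_{jk}}-p(s_{jk})\Big).$$
So $u\ge u_0$, and $u\to u_0$ forces all $t_k\to1$ and all $s_{jk}\to s_0$. We may therefore fix $\gamma\le10^{-3}$ such that
$$u-u_0\ge7\gamma\quad\text{on }\Omega\cap\{d\ge\kappa/2\}. \tag{4}$$

### The electron

Let $M_0$ be the central mass, $M_k$ the ligand masses and $m=M_0/(M_0+1)$. Let $x$ be the vector from the central nucleus to the electron. The spin plays no role. In these coordinates
$$H=h_0+\eta K+\varepsilon\sum_kw(x,R_k)+\sum_{j<k}\frac{\varepsilon^2}{|R_j-R_k|},$$
$$h_0=-\frac{\nabla_x^2}{2m}-\frac Z{|x|},\qquad w(x,R)=\frac Z{|R+(1-m)x|}-\frac1{|R-mx|},$$
and $G_{jk}=\delta_{jk}M/M_k+M/(M_0+1)$.

The ground state $\varphi\propto e^{-mZ|x|}$ of $h_0$ has energy $e_0=-mZ^2/2$. The gap above it is $\frac38mZ^2\ge\frac18$. Put $Q=1-|\varphi\rangle\langle\varphi|$ and $E_*=e_0+\eta u_0$.

A unit charge with density $n_\alpha=\alpha^3e^{-2\alpha|z|}/\pi$ has, at distance $\rho=|R|$, the potential
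$$v_\alpha(\rho)=\frac1\rho-\Big(\alpha+\frac1\rho\Big)e^{-2\alpha\rho}.$$
By Newton's theorem $v_\alpha$ increases with $\alpha$ and is at most $\min(\alpha,1/\rho)$. We also have
$$v_{2\alpha}-v_\alpha\ge\alpha e^{-2\alpha\rho},\qquad \int\frac{n_\alpha(z)\,dz}{|R-z|^2}\le Cv_\alpha(\rho)^2. \tag{5}$$
The first inequality is equivalent to $e^{2\alpha\rho}\ge1+2\alpha\rho$. The second reduces by scaling to $\alpha=1$, where both sides are positive, continuous and of order $\rho^{-2}$ at infinity.

In the state $\varphi$ the vector $mx$ has density $n_Z$, and $(1-m)x$ has density $n_\beta$ with $\beta=M_0Z$. Thus
$$\langle\varphi,w\varphi\rangle=Zv_\beta-v_Z\le-\frac{4\varepsilon}\rho+\Big(1+\frac1\rho\Big)e^{-2Z\rho},\qquad\|w\varphi\|\le\frac C\rho. \tag{6}$$

For a lower bound, multiply the repulsive term of $w$ by $\min(1,2/v_\beta(\rho))$ and call the result $\tilde w$. Then $\tilde w\le w$, and (5) gives $\|\tilde w\varphi\|\le C/(1+\rho)$. Also
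$$\langle\varphi,\tilde w\varphi\rangle=Z\big(\min(v_\beta,2)-v_Z\big)-4\varepsilon v_Z .$$
The first term on the right is nonnegative. If $M\ge2$ it is at least $\frac12e^{-2\rho}$, by (5).

Let $W=\varepsilon\sum_k\tilde w(x,R_k)$, and decompose an electronic state as $\psi=z\varphi+\xi$ with $\xi=Q\psi$. We have $\langle\xi,(h_0-e_0)\xi\rangle\ge c\|\xi\|_{H^1}^2$ and, by Hardy's inequality, $\langle\xi,W\xi\rangle\ge-C\varepsilon\|\xi\|_{H^1}^2$. The cross term is at most $2|z|\,\|W\varphi\|\,\|\xi\|$ in absolute value. Finally $|z|^2=\|\psi\|^2-\|\xi\|^2$ and $|\langle\varphi,W\varphi\rangle|\le C\varepsilon$. For small $\varepsilon$ it follows that
$$h_0-e_0+W\ \ge\ \langle\varphi,W\varphi\rangle-C\|W\varphi\|^2+cQ .$$

Since $e^{-2\ell}=\varepsilon$, for $M\ge2$ this becomes
$$h(y)\ge U(y)+S(y)+\frac c\eta Q,\qquad S(y)=\frac\ell4\sum_k\varepsilon^{|y_k|-1}, \tag{7}$$
where
$$U=S-\sum_k\Big[4\ell v_Z(\ell|y_k|)+\frac{C\ell}{(1+\ell|y_k|)^2}\Big]+\sum_{j<k}\frac1{|y_j-y_k|}-u_0 .$$
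For $1\le M<2$ the same bound holds with both copies of $S$ omitted.

### The three estimates

*Proof of (L1).* The condition $g\ge g_0$ implies $M\ge2$. Fix a small $\delta>0$. If some $|y_k|\le1-\delta$, then $U\ge\ell(\frac14\varepsilon^{-\delta}-C)$, which tends to infinity as $\varepsilon\to0$.

Otherwise $U\ge u(y)-u_0-C/\ell$. In this case $y'=y/(1-\delta)$ lies in $\Omega$ and $u(y)=u(y')/(1-\delta)$. If $\delta\le\kappa/6$, then $d(y)\ge\kappa$ implies $d(y')\ge\kappa/2$. Choose $\delta$ small and then $\varepsilon_0$ small. By (4), $U\ge-\gamma$ everywhere and $U\ge6\gamma$ where $d\ge\kappa$. This gives (L1).

*Proof of (L2).* Write $h(y)=(h_0-e_0)/\eta+V(x,y)$ and $\bar V(y)=\langle\varphi,V\varphi\rangle$. When all $|y_k|$ lie in $[1,3]$, equation (6) gives
$$\bar V\le u-u_0+16S,\qquad\|(V-\bar V)\varphi\|^2\le\frac C{\eta\ell}. \tag{8}$$
Take a fixed smooth normalized function $a(y)$ supported near a slightly enlarged tetrahedron, where all $|y_k|>1$ and $u-u_0\le\gamma/2$. On its support $S\to0$ as $\varepsilon\to0$. The state $\varphi(x)a(y)$ therefore has energy at most $\gamma/2+o(1)+C/g$, so $E_0\le\gamma$.

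By (7), $\mathcal H+B(1-Q)\ge6\gamma$ for small $\varepsilon$. The perturbation $B(1-Q)$ is relatively form compact, and Weyl's theorem completes (L2).

*Proof of (L3).* Each bracket in $U$ is at most $C/|y_k|$. Sending the ligands separately to infinity shows that $E_0\le-u_0$.

## 6. The paths of Feynman and Kac

I now prove part (c). Let $E_0+\Delta$ be the bottom of the spectrum on odd states. I shall show that
$$\Delta\ge e^{-C\sqrt g}. \tag{9}$$
This suffices. It implies that $\Psi_0$ is even, so $\chi\Psi_0$ is odd. By (3), the average of $A(t)$ over $[0,2/\Delta]$ is then at most $\frac12$, and the hand is lost by the time $2/\Delta$.

The use of path integrals to bound a splitting is due to Jona-Lasinio, Martinelli and Scoppola [18] and Simon [5]. The additional work here is to control the electron and the steep potential $S$ uniformly in $\varepsilon$.

We may assume $\Delta\le\gamma$. By (L2) there is then a real, normalized, odd eigenfunction $\Psi$ with eigenvalue $E_0+\Delta\le2\gamma$. Let $\Psi^\pm\ge0$ be its positive and negative parts. Comparing $\Psi$ with $|\Psi|$ gives
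$$4\langle\Psi^+,e^{-t\mathcal H}\Psi^-\rangle\le e^{-tE_0}-e^{-t(E_0+\Delta)}\le t\Delta\,e^{\gamma t}. \tag{10}$$
I take $t=\sqrt g$ and bound the left side from below in three steps.

1) **The end points.** By (7), each of $\langle K\rangle$, $\langle S\rangle$ and $c\|Q\Psi\|^2/\eta$ is at most $3\gamma$. The odd function $a(y)=\langle\varphi,\Psi(\cdot,y)\rangle$ thus satisfies $\|\nabla a\|^2\le60\gamma g\le g$.

Put $b=1+(\log\ell)/(2\ell)$ and $r=1/(100\sqrt g)$. Then $S\ge\frac14$ if some $|y_k|<b$, and $S\le1$ if all $|y_k|\ge b$. Define
$$\Lambda=\big\{y:\ d(y)\le2\kappa,\ \ |y_k|\ge b+r\text{ for all }k,\ \ \|Q\Psi(\cdot,y)\|\le|a(y)|/4\big\}.$$

Integrating the radial derivative of $a^2$ shows that, under the measure $a^2dy$, each $|y_k|$ has density at most $2\|a\|\|\nabla a\|\le2\sqrt g$. The four layers $b\le|y_k|<b+r$ therefore carry mass at most $0.08$. The set where some $|y_k|<b$ carries at most $12\gamma$. The last condition in $\Lambda$ removes at most $16\|Q\Psi\|^2\le C\eta$, and the first is controlled by (2). Hence $\int_\Lambda a^2\ge\frac12$ for small $\varepsilon_0$ and large $g_0$.

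In twelve dimensions the inequalities of Hölder and Sobolev give
$$\|a\|_{L^2(\Lambda)}\le\|a\|_{L^1(\Lambda)}^{1/7}\,\|a\|_{12/5}^{6/7},\qquad\|a\|_{12/5}\le C\sqrt g .$$
Since $\Lambda=-\Lambda$ and $a$ is odd, the sets $\Lambda_\pm=\Lambda\cap\{\pm a>0\}$ satisfy
$$\int_{\Lambda_\pm}|a|\,dy\ge cg^{-3}. \tag{11}$$

2) **The paths of the ligands.** Any two points $y,y'\in\Lambda$ are joined by a path $\zeta$ of length at most $C$, along which $b+r\le|\zeta_k|\le2$ and $|\zeta_j-\zeta_k|\ge c$.

To construct it, move the ligands radially to the sphere of radius $\frac32$ and slide them to the nearby regular tetrahedron. Tetrahedra of the same hand differ by a rotation. The hand is reversed by giving vertices 1 and 2 a half turn about the axis through the midpoints of the edges 12 and 34, with vertices 3 and 4 held fixed.

Traverse $\zeta$ at constant speed in the time $t$. Let $\mu_{y,y'}$ be the conditional Wiener measure of $K$, whose total mass is $e^{-tK}(y,y')$. Consider the tube of paths $\omega$ with $\sup_s|\omega_s-\zeta_s|<r$. The Cameron–Martin formula and the symmetry $\omega\to-\omega$ of $\mu_{0,0}$ give
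$$\mu_{y,y'}(\text{tube})\ \ge\ e^{-Cg/t}\,\mu_{0,0}\big(\sup_s|\omega_s|<r\big).$$

The last factor is a Dirichlet heat kernel at the origin. Replace the ball by the largest inscribed ellipsoid which is a ball for the metric $G^{-1}$, and keep only the first eigenfunction. This gives the lower bound $cr^{-12}e^{-Ct/(gr^2)}$. Hence
$$\mu_{y,y'}(\text{tube})\ge ce^{-C\sqrt g}. \tag{12}$$
For large $g_0$, the estimates (8) apply throughout the tube, and there $\bar V\le C$.

3) **The path of the electron.** Let $x_s$ be the stationary diffusion with invariant density $\varphi^2$ and generator $-\varphi^{-1}(h_0-e_0)\varphi/\eta$. Its spectral gap is at least $1/(8\eta)$. The Feynman–Kac formula [19] reads
$$\langle\Psi^+,e^{-t\mathcal H}\Psi^-\rangle=\iint dy\,dy'\int d\mu_{y,y'}(\omega)\ \mathbb E\left[\frac{\Psi^+(x_0,y)}{\varphi(x_0)}\,\frac{\Psi^-(x_t,y')}{\varphi(x_t)}\,e^{-\int_0^tV(x_s,\omega_s)ds}\right].$$
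The integrand is nonnegative, so we may restrict to $y\in\Lambda_+$, $y'\in\Lambda_-$ and $\omega$ in the tube.

The random variable $\Psi(x_0,y)/\varphi(x_0)$ has mean $a(y)$ and variance at most $a(y)^2/16$. By Chebyshev's inequality the first factor is at least $a(y)/2$ with probability at least $\frac34$. In the same way the second is at least $|a(y')|/2$ with probability at least $\frac34$.

The variable $Y=\int_0^t(V-\bar V)(x_s,\omega_s)\,ds$ has mean zero. By (8) and the spectral gap,
$$\mathbb E\,Y^2\le\frac C{\eta\ell}\int_0^t\!\!\int_0^te^{-|s-s'|/(8\eta)}\,ds\,ds'\le Ct .$$
So $Y\le C\sqrt t$ with probability at least $\frac34$.

The three events occur together with probability at least $\frac14$. The expectation is therefore at least $c\,|a(y)a(y')|\,e^{-Ct}$. With (11) and (12) we obtain
$$\langle\Psi^+,e^{-t\mathcal H}\Psi^-\rangle\ge cg^{-6}e^{-C\sqrt g}.$$
Inserting this in (10) proves (9), and with it part (c).

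## 7. The electron gas of Thomas and Fermi

It remains to prove (L1)–(L3) for the compressed molecule. Here the Pauli principle keeps the electron density nearly uniform wherever the nuclei go. The nuclei need not be slower than the electrons, which is why $M=1$ is allowed.

Scale all lengths by $L$, and put $q_k=Z_k/N$, $\lambda=LN^{1/3}$ and $G_{jk}=\delta_{jk}M/M_k$. Let $n_0$ be the uniform probability density on the unit ball. Its potential $\Phi(z)$ is $(3-|z|^2)/2$ inside the ball and $1/|z|$ outside.

### The classical problem

In this section let
$$u(y)=-\sum_kq_k\Phi(y_k)+\sum_{j<k}\frac{q_jq_k}{|y_j-y_k|}.$$
Extend $u$ to $(\mathbb R^3\cup\{\infty\})^4$ by setting to zero every term which involves $\infty$. It is then lower semicontinuous jointly in $y$ and $q$, so it attains its minimum.

As a function of $y_1$ alone, $u$ is superharmonic for $|y_1|>1$. For large $|y_1|$ it lies strictly below its value at infinity, because $q_2+q_3+q_4<1$. By the minimum principle every minimizer has $|y_1|\le1$, and the same holds for the other nuclei.

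Inside the ball we have the identity
$$u=-\frac32+\frac12\Big|\sum_kq_ky_k\Big|^2+\sum_{j<k}q_jq_k\Big(\frac{|y_j-y_k|^2}2+\frac1{|y_j-y_k|}\Big),$$
which is familiar from the theory of central configurations in celestial mechanics. The right side is least exactly when all six distances equal 1 and $\sum q_ky_k=0$. Such a tetrahedron contains the origin, so it lies in the unit ball.

Thus all minimizers belong to $\mathcal T$, and the minimum $u_0=-\frac32+\frac32\sum_{j<k}q_jq_k$ is continuous in $q$. By compactness there is a $\gamma\le10^{-3}$, independent of $q$, such that
$$u-u_0\ge7\gamma\quad\text{where }d\ge\kappa. \tag{13}$$

### The electrons

Let $T=-\frac12\sum_i\nabla_i^2$ on antisymmetric states in the unit ball, and let $T_0$ be its lowest eigenvalue. Write $D(n,n')=\frac12\iint n(x)n'(x')|x-x'|^{-1}dx\,dx'$ and $c_F=\frac3{10}(3\pi^2)^{2/3}$. For a normalized electronic state with density $Nn$, define
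$$X=N^{-5/3}(\langle T\rangle-T_0),\qquad\Theta=\sup_z\Big|\int\frac{n(x)-n_0(x)}{|x-z|}\,dx\Big| .$$

I need four standard results [20,21].

1) **Weyl's law:** $N^{-5/3}T_0\to c_F\int n_0^{5/3}$ as $N\to\infty$.

2) **The Lieb–Thirring inequality:** $\int n^{5/3}\le CN^{-5/3}\langle T\rangle$. In particular $\int n^{5/3}\le C(1+X)$.

3) **The coherent state bound:** for real, even $\xi\in C_c^\infty(\mathbb R^3)$ with $\|\xi\|_2=1$,
$$c_F\int(n*\xi^2)^{5/3}\le N^{-5/3}\langle T\rangle+\tfrac12N^{-2/3}\|\nabla\xi\|_2^2 .$$

4) **The Lieb–Oxford inequality:**
$$N^{-2}\Big\langle\sum_{i<j}|x_i-x_j|^{-1}\Big\rangle\ge D(n,n)-1.68\,N^{-2/3}\int n^{4/3}.$$

**Lemma.** *For every $\delta>0$ there is a $C_\delta$ such that $\Theta\le\delta+C_\delta X$ for all large $N$ and all states.*

*Proof.* The functions $|x-z|^{-1}$, $z\in\mathbb R^3$, form a relatively compact subset of $L^{5/2}$ of the ball. Hence 2) gives $\Theta\le C(1+X)$.

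If the lemma fails, there is a sequence of states with $N\to\infty$ and $\Theta>\delta+jX$ for the $j$-th state. Then $X\to0$. By 2), a subsequence of the densities converges weakly in $L^{5/3}$ to a probability density $n_\infty$ on the ball.

By 1) and 3), $\int(n_\infty*\xi^2)^{5/3}\le\int n_0^{5/3}$. Letting $\xi^2$ tend to a delta function and using strict convexity gives $n_\infty=n_0$. Weak convergence is uniform on compact sets of test functions. So $\Theta\to0$, a contradiction. ∎

### The three estimates

Choose $E_*=T_0/L^2+\eta\,(D(n_0,n_0)+u_0)$. In any electronic state,
$$\langle h(y)\rangle=\frac X\lambda-\sum_kq_k\int\frac{n(x)\,dx}{|x-y_k|}+\frac1{N^2}\Big\langle\sum_{i<j}\frac1{|x_i-x_j|}\Big\rangle+\sum_{j<k}\frac{q_jq_k}{|y_j-y_k|}-D(n_0,n_0)-u_0 .$$
We have $|D(n,n)-D(n_0,n_0)|=|D(n-n_0,n+n_0)|\le\Theta$ and $\int n^{4/3}\le(\int n^{5/3})^{1/2}$. Thus 2) and 4) give
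$$\langle h(y)\rangle\ge u(y)-u_0+\frac X\lambda-2\Theta-CN^{-2/3}(1+X).$$
Apply the lemma with $\delta=\gamma/4$. For $N$ large and $\lambda$ small, $X/\lambda$ absorbs all other multiples of $X$. Hence $h(y)\ge u(y)-u_0-\gamma$. With (13) this proves (L1) and the first half of (L3).

Now take a Slater determinant which is a ground state of $T$. It has $X=0$ and $\Theta\le\gamma/4$, and its exchange energy is nonpositive. So in this state
$$\langle h(y)\rangle\le u(y)-u_0+\gamma/2\quad\text{for every }y .$$
Multiply it by a smooth nuclear wave function of fixed width, supported near a minimizer where $u-u_0\le\gamma/4$. This gives $E_0\le3\gamma/4+C/g\le\gamma$ for $g\ge g_0$. Sending the nuclei to infinity instead gives $E_0\le C$ for all $g$.

Finally, $B$ is relatively form compact because the electrons are confined, and $\mathcal H+B\ge6\gamma$. Weyl's theorem completes (L2), and the theorem is proved.

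## 8. Conclusion

A parity invariant Coulomb Hamiltonian can by itself produce a tetrahedron and hold it in one hand for an exponentially long time. In both molecules the quantity which decides the matter is $g=M\eta\ell^2$, a combination of mass, charge and size. In the free molecule the tetrahedron is absent at mass ratio 1:1, as McCoy expected, and the mass needed for a given lifetime grows as the square of its logarithm. In the compressed molecule large charges take the place of large masses, and a ratio of 1:1 is enough.

I have not computed the constants, nor described the crossover between small $g$ and $g_0$. The theorem therefore gives no number to compare with 1836. To treat a real molecule one must prove bounds of the type (L1) and (L2) for integer charges in free space. Once those are known, the argument of Section 4 gives the long lifetime.
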